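\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathrm E}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\N}{\mathbb N}

\title{The exact performance ratio of WSEPT\\ in stochastic parallel machine scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Weighted Shortest Expected Processing Time (WSEPT) rule is the standard policy for minimizing the expected total weighted completion time on identical parallel machines. If all squared coefficients of variation are at most~$\Delta$, its best known guarantees are due to Jäger and Skutella (2018) for $\Delta\le1$ and to von Aspern, Schulz, and Vairo (2026) for $\Delta>1$; the latter grows like $\sqrt{\Delta/2}$. We determine the exact performance ratio of WSEPT for every $\Delta\ge0$. It equals the Jäger--Skutella bound for $\Delta\le1$, is strictly below the known bounds for every $\Delta>1$, and is $\frac12\sqrt\Delta+\frac34+o(1)$ for large~$\Delta$. We also determine the ratio for every number of machines $m\ge2$, up to a factor that depends on neither $m$ nor~$\Delta$. For fixed~$m$ it grows like $\Delta^{1/2-1/(2m)}$. In particular, it is unbounded already on two machines, which answers a question of Jäger and Skutella.
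\end{abstract}

\section{Introduction}

We consider $n$ jobs with weights $w_j>0$ that must be processed without preemption on $m$ identical parallel machines, each of which handles one job at a time. The objective is the weighted sum $\sum_j w_jC_j$ of the completion times. When the processing times~$p_j$ are known in advance, this is the problem $P||\sum w_jC_j$.

\paragraph{Weighted Shortest Processing Time Rule.}
List scheduling takes the jobs in a given order and starts each one on the first machine that becomes available. The WSPT rule uses the order of non-increasing ratios $w_j/p_j$. It is optimal on one machine~\cite{Smi56}, and Kawaguchi and Kyan~\cite{KK86} proved that its exact performance ratio on parallel machines is $\frac12(1+\sqrt2)$; see also Schwiegelshohn~\cite{Sch11}.

\paragraph{Stochastic Scheduling.}
In the problem $P|\bm p_j\sim\mathrm{stoch}|\E[\sum w_j\bm C_j]$, the processing times are independent non-negative random variables $\bm p_j$ with known distributions and means $\mu_j>0$. A solution is a non-anticipative policy, whose decisions may depend on the distributions and on the observed past~\cite{MRW84}. In particular, the starting time $\bm S_j$ of a job is independent of $\bm p_j$. Throughout, we assume that $\Var[\bm p_j]\le\Delta\mu_j^2$ for all~$j$, and we write
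\[D\coloneqq1+\Delta .\]

\paragraph{Weighted Shortest Expected Processing Time Rule.}
WSEPT is list scheduling in order of non-increasing $w_j/\mu_j$, with ties broken arbitrarily. Let $R_m(\Delta)$ be the supremum, over all instances with $m$ machines, of its expected cost divided by that of an optimal policy, and let $R(\Delta)\coloneqq\sup_mR_m(\Delta)$. Rothkopf~\cite{Rot66} showed $R_1(\Delta)=1$, and Möhring, Schulz, and Uetz~\cite{MSU99} showed $R(\Delta)\le1+D/2$. Jäger and Skutella~\cite{JS18} improved this to
\begin{equation}\label{eq:JS}
R(\Delta)\le1+\frac{D}{2+2\min\{2,\sqrt{2D}\}}
\end{equation}
and also gave a machine-dependent bound, again linear in~$\Delta$. Recently, von Aspern, Schulz, and Vairo~\cite{ASV26} obtained the first sublinear guarantee,
\begin{equation}\label{eq:ASV}
R(\Delta)\le1+\frac{D}{3+\sqrt{5+2D}}\qquad\text{for }\Delta\ge1 .
\end{equation}
Its order of growth matches the lower bound $\Omega(\sqrt\Delta)$ of Cheung, Fischer, Matuschke, and Megow~\cite{CFMM14}. That $R$ is unbounded was shown independently by Im, Moseley, and Pruhs~\cite{IMP15}. Both constructions use a growing number of machines, and Jäger and Skutella asked whether $R_m(\Delta)$ stays bounded when $m$ is fixed.

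\paragraph{Further Results from the Literature.}
Every index policy loses a factor $\Omega(\Delta^{1/4})$~\cite{EFMM19}. For unit weights there are policies with guarantees that do not involve~$\Delta$~\cite{IMP15}, including a quasi-polynomial approximation scheme for Bernoulli jobs~\cite{Hwa26}. For exponentially distributed processing times, the ratio of WSEPT is at least $1.243$~\cite{JSU13} and, by~\eqref{eq:JS}, at most~$4/3$.

\paragraph{Our Contribution and Outline.}
Our main result is the exact value of $R(\Delta)$. Here $\N=\{1,2,\dots\}$.

\begin{theorem}\label{thm:main}
Let $\Delta\ge0$ and $D=1+\Delta$. The exact performance ratio of WSEPT is
\[
R(\Delta)=\begin{dcases}
1+\frac{D}{2+\sqrt{8D}}&\text{if }\Delta\le1,\\[1ex]
1+\max_{k\in\N}\ \frac{D}{1+\frac1k+\sqrt{\bigl(1+\frac1k\bigr)^2+4\bigl(D+k+\frac1k\bigr)}}&\text{if }\Delta\ge1.
\end{dcases}
\]
\end{theorem}

For $\Delta\le1$ the upper bound is~\eqref{eq:JS}, and our contribution is its tightness. For $\Delta>1$ both the upper and the lower bound are new, and the value is strictly smaller than~\eqref{eq:ASV}; see Table~\ref{tab}. For $1\le\Delta\le14$ the maximum is attained at $k=2$. For $\Delta\to\infty$ we get $R(\Delta)=\frac12\sqrt\Delta+\frac34+O(\Delta^{-1/4})$.

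\begin{table}[t]
\centering
\begin{tabular}{l|cccccc}
$\Delta$&$1$&$2$&$5$&$14$&$102$&$\to\infty$\\\hline
Bound \eqref{eq:JS} from \cite{JS18}&$4/3$&$1.500$&$2.000$&$3.500$&$18.167$&$\sim\Delta/6$\\
Bound \eqref{eq:ASV} from \cite{ASV26}&$4/3$&$1.475$&$1.842$&$2.682$&$6.877$&$\sim\sqrt{\Delta/2}$\\
Exact value (Theorem~\ref{thm:main})&$4/3$&$1.467$&$1.798$&$2.500$&$5.682$&$\sim\frac12\sqrt\Delta$
\end{tabular}
\caption{Earlier upper bounds on $R(\Delta)$ and its exact value (rounded)}\label{tab}
\end{table}

Our second result describes the dependence on the number of machines.

\begin{theorem}\label{thm:fixed}
For all $m\ge2$ and $\Delta\ge0$,
\[
R_m(\Delta)=\Theta\Bigl(\min\bigl\{D^{1/2},\ m^{1/4}D^{1/2-1/(2m)}\bigr\}\Bigr),
\]
where the implied constants are absolute.
\end{theorem}

Thus the question of Jäger and Skutella has a negative answer for every $m\ge2$. On two machines the ratio is $\Theta(D^{1/4})$, and the full order $\sqrt D$ is reached once $m^{m/2}\ge D$.

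Jäger and Skutella bound the ratio of WSEPT by the ratio of WSPT for a deterministic objective, the weighted sum of $\alpha$-points. In Section~\ref{sec:wsept} we show that this step loses nothing when $\alpha=1/D$. They also solve the deterministic problem for $\alpha\ge\frac12$. In Section~\ref{sec:alpha} we solve it for $\alpha<\frac12$, where the worst-case instances have a different shape. This completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:fixed} is proved in Section~\ref{sec:fixed}.

\section{Performance ratio of WSEPT in terms of $\alpha$-points}\label{sec:wsept}

For fixed processing times and a schedule with starting times $S_j$, let
\[W\coloneqq\sum_jp_jS_j,\qquad Q\coloneqq\sum_jp_j^2,\]
and let $W^*$ be the minimum of $W$ over all schedules. In a schedule without idle time, $W$ is the sum of $p_jp_{j'}$ over all pairs of jobs that share a machine. In terms of the machine loads $M_1,\dots,M_m$, this is the classical identity~\cite{EEI64}
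\begin{equation}\label{eq:loads}
2W=\sum_{i=1}^mM_i^2-Q .
\end{equation}
For random processing times we write $\bm W$, $\bm W^*$, and $\bm Q$. Since $\bm S_j$ and $\bm p_j$ are independent, every policy satisfies
\begin{equation}\label{eq:indep}
\mu_j\E[\bm C_j]=\E[\bm p_j\bm S_j]+\mu_j^2\qquad\text{for every job }j.
\end{equation}
We first remove the weights by a standard argument (cf.~\cite{JS18,ASV26}).

\begin{lem}\label{lem:weights}
Suppose that, for every job set with $\Var[\bm p_j]\le\Delta\mu_j^2$ and every order, list scheduling on $m$ machines satisfies
\[\sum_j\mu_j\E[\bm C_j]\le\rho\Bigl(\E[\bm W^*]+\sum_j\mu_j^2\Bigr).\]
Then $R_m(\Delta)\le\rho$.
\end{lem}

\begin{proof}
Number the jobs in WSEPT order and put $\delta_h\coloneqq w_h/\mu_h-w_{h+1}/\mu_{h+1}\ge0$, where $w_{n+1}/\mu_{n+1}\coloneqq0$. The expected cost of any policy equals $\sum_h\delta_h\sum_{j\le h}\mu_j\E[\bm C_j]$. By~\eqref{eq:indep}, the inner sum is at least the value of $\E[\bm W^*]+\sum_j\mu_j^2$ for the job set $\{1,\dots,h\}$. WSEPT produces a list schedule of this set, so its inner sum is at most $\rho$ times that value.
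\end{proof}

The \emph{$\alpha$-point} of job $j$ is $C_j(\alpha)\coloneqq S_j+\alpha p_j$, so that $\sum_jp_jC_j(\alpha)=W+\alpha Q$. For $\alpha\in(0,1]$ let
\[\Gamma(\alpha)\coloneqq\sup\frac{W+\alpha Q}{W^*+\alpha Q},\]
where the supremum ranges over all list schedules of all deterministic instances, with any number of machines. By \cite[Lemma~1]{JS18}, this is the exact performance ratio of WSPT for $P||\sum w_jC_j(\alpha)$.

\begin{theorem}\label{thm:transfer}
For every $\Delta\ge0$ we have $R(\Delta)=\Gamma(1/D)$.
\end{theorem}

The inequality ``$\le$'' is contained in \cite[Theorem~2]{JS18}; we repeat the short argument. For the converse we simulate an arbitrary deterministic instance by jobs that have length zero with probability $1-1/D$. Such two-point distributions also underlie the lower bounds in~\cite{CFMM14,IMP15}.

\begin{proof}
Let $\alpha\coloneqq1/D$ and $\Gamma\coloneqq\Gamma(\alpha)$. In every realization, a list schedule satisfies $W\le\Gamma W^*+(\Gamma-1)\alpha Q$. Since $\alpha\E[\bm Q]\le\sum_j\mu_j^2$, Equation~\eqref{eq:indep} shows that Lemma~\ref{lem:weights} applies with $\rho=\Gamma$.

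For the converse, fix positive processing times $p_1,\dots,p_n$ and $m$ machines. For $N\in\N$ we construct a stochastic instance with $mN$ machines. Job $j$ is replaced by a block of $\lceil N/\alpha\rceil$ jobs of weight $\alpha p_j$, each of length $p_j$ with probability $\alpha$ and of length $0$ otherwise. All squared coefficients of variation equal~$\Delta$. Weights equal means, so every order is a WSEPT order.

Take any list of the original jobs, let $W$ be the value of its list schedule, and arrange the blocks in the same order. We claim that the resulting list policy has expected cost
\begin{equation}\label{eq:blowup}
N(W+\alpha Q)+O(\sqrt N),
\end{equation}
where the constants in this proof may depend on everything except~$N$.

Let $\bm N_j$ be the number of non-zero jobs in block~$j$. If $\bm N_j=N$ for all $j$, the non-zero jobs form $N$ copies of the original list schedule, and $\bm W=NW$. Any other realization arises from such a realization by switching $\sum_j|\bm N_j-N|$ jobs between their two possible lengths. Consider one switch from $0$ to $p_j$. Adding a job to a least loaded machine preserves the componentwise order of sorted load vectors. Hence the switch increases the final sorted load vector componentwise, by $p_j$ in total. Every load in a list schedule is at most the average load plus the largest processing time, which here is $O(1)$. By~\eqref{eq:loads}, one switch therefore changes $\bm W$ by $O(1)$. Since $\E|\bm N_j-N|=O(\sqrt N)$, we obtain $\E[\bm W]=NW+O(\sqrt N)$. The squared means sum to $\lceil N/\alpha\rceil\alpha^2Q=N\alpha Q+O(1)$, so \eqref{eq:indep} gives~\eqref{eq:blowup}.

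The value $W^*$ is attained by a list schedule, namely for the order of the starting times in an optimal schedule. Applying \eqref{eq:blowup} to an arbitrary list and to this one, and letting $N\to\infty$, yields $R(\Delta)\ge(W+\alpha Q)/(W^*+\alpha Q)$.
\end{proof}

\begin{remark}
The lower bounds in this paper depend neither on ties nor on jobs of length zero. They compare two list policies, whose costs are continuous in the data. We may thus add a small constant to all processing times, which does not increase any coefficient of variation, and then perturb the weights to make the WSEPT order unique.
\end{remark}

\section{Exact performance ratio of WSPT for the weighted sum of $\alpha$-points}\label{sec:alpha}

Jäger and Skutella \cite[Theorem~4]{JS18} proved that
\begin{equation}\label{eq:largealpha}
\Gamma(\alpha)=1+\frac1{2\alpha+\sqrt{8\alpha}}\qquad\text{for }\tfrac12\le\alpha\le1 .
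\end{equation}
The cases $\alpha=1$ and $\alpha=\frac12$ go back to \cite{KK86} and~\cite{AAS01}. The proof of~\eqref{eq:largealpha} splits jobs into infinitesimal pieces, which for $\alpha<\frac12$ can decrease the ratio. We show that in this range the worst case is a finite instance with at most three job sizes.

\begin{theorem}\label{thm:alpha}
Let $0<\alpha\le\frac12$ and $D=1/\alpha$. For $k\in\N$ let $x_k$ be the positive solution of
\begin{equation}\label{eq:xk}
x^2-x-\frac{x+1}k-k=D .
\end{equation}
Then $\Gamma(\alpha)=1+D/(2\min_kx_k)$.
\end{theorem}

The denominator in the second case of Theorem~\ref{thm:main} is $2x_k$. Hence Theorem~\ref{thm:main} follows from Theorem~\ref{thm:transfer}, Equation~\eqref{eq:largealpha}, and Theorem~\ref{thm:alpha}.

\paragraph{Proof of Theorem~\ref{thm:alpha}.}
As $x_k\to\infty$, we can fix an index $k$ that minimizes $x_k$. Put
\[
x\coloneqq x_k,\qquad\lambda\coloneqq1+\frac D{2x},\qquad\kappa\coloneqq1+\frac1x,\qquad\theta\coloneqq\lambda-\kappa=\frac{D-2}{2x}\ge0 .
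\]

For the lower bound, take $k+1$ machines and a list consisting of $k$ jobs of length~$1$, then $k$ jobs of length $1/k$, and finally one job of length~$x$. List scheduling puts all jobs of length $1/k$ on one machine and starts the last job at time~$1$, so $W=\frac{k-1}{2k}+x$. Alternatively, the last job can have its own machine, while each other machine processes one job of length $1$ and one of length~$1/k$. Thus $W^*\le1$. Since $Q=k+\frac1k+x^2$, Equation~\eqref{eq:xk} gives $D+Q=2x^2-x-x/k=2x(W-1)$. Therefore
\[
\Gamma(\alpha)\ge\frac{W+\alpha Q}{1+\alpha Q}=1+\frac{D(W-1)}{D+Q}=\lambda .
\]

For the upper bound, let $M_i$ be the loads of a list schedule and $M_i^*$ those of an optimal schedule. By~\eqref{eq:loads} and $\theta=(\lambda-1)(1-2\alpha)$, we have to prove
\begin{equation}\label{eq:goal}
\sum_{i=1}^mM_i^2+\theta Q\le\lambda\sum_{i=1}^m(M_i^*)^2 .
\end{equation}
We assign to each job a price that depends only on its length, and we compare each machine of either schedule with the total price of its jobs. This is a dual solution for a configuration LP (cf.~\cite{KST17}). Dual fitting is used for the Kawaguchi--Kyan bound by Kashaev~\cite{Kas25}, and \eqref{eq:ASV} is also proved machine by machine~\cite{ASV26}. The new ingredient is a correction term $g$ in the price, which accounts for the integrality of~$k$. Its role resembles that of dual feasible functions in bin packing~\cite{FS01}. We build it from the quadratic
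\[q(y)\coloneqq\kappa y^2-(x+1-2\lambda)y+\frac1x .\]

\begin{lem}\label{lem:par}
The parameters have the following properties.
\begin{enumerate}[(i)]
\item $x\ge3$ and $D-2\ge(x-3)(x+\frac32)$.
\item The roots $u\le v$ of $q$ are real, and $\frac1{\ell+1}\le u\le v\le\frac1\ell$ for some integer $\ell\ge2$.
\item The number $\sigma\coloneqq\kappa(v-u)$ satisfies $\sigma\le\frac14$ and $\sigma\le\theta u$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $0<x\le x_i$ for every $i\in\N$, we have
\begin{equation}\label{eq:alli}
x^2-x-D\le\frac{x+1}i+i,\qquad\text{with equality for }i=k.
\end{equation}

(i) The equality and $D\ge2$ give $(x-2)(x+1)\ge\frac{x+1}k+k\ge2\sqrt{x+1}$, which forces $x\ge3$. The second claim is \eqref{eq:alli} for $i=2$.

(ii) We have
\[xq(y)=(x+1)y^2-(x^2-x-D)y+1=(ky-1)\Bigl(\frac{x+1}k\,y-1\Bigr).\]
So the roots are $1/k$ and $k/(x+1)$, and $uv=1/(x+1)\le\frac14$. By~\eqref{eq:alli}, $q(1/i)\ge0$ for all $i\in\N$, so no number $1/i$ lies strictly between $u$ and~$v$. In particular $v\le\frac12$, because otherwise $u<\frac12<v$. Now take $\ell\coloneqq\lfloor1/v\rfloor$.

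(iii) First, $\sigma\le\frac43\cdot\frac16<\frac14$. The inequality $\sigma\le\theta u$ is equivalent to
\[2(x+1)\Bigl(\frac vu-1\Bigr)\le D-2 .\]
If $x\ge4$, this follows from $v/u\le\frac32$ and~(i). If $3\le x<4$, then $i=2$ is the unique minimizer of the right-hand side of~\eqref{eq:alli}. Hence $k=2$, $v=\frac12$, and $u=2/(x+1)$. The left-hand side is then $\frac12(x+1)(x-3)$, and (i) applies again.
\end{proof}

We join three parabolic arcs to a function $g\colon[0,1]\to\mathbb R$:
\[
g(p)\coloneqq\begin{dcases}
\frac\sigma u\,p\,(u-p)&\text{if }0\le p\le u,\\
q(p)=\kappa(p-u)(p-v)&\text{if }u\le p\le v,\\
\frac\sigma{1-v}\,(p-v)(1-p)&\text{if }v\le p\le1 .
\end{dcases}
\]
At the points $0,u,v,1$ it vanishes and has slopes $\sigma,-\sigma,\sigma,-\sigma$, respectively. In particular, $g$ is continuously differentiable and $|g'|\le\sigma$.

\begin{lem}\label{lem:g}
We have $g\le q$ on $[0,1]$, and $p\mapsto g(p)+\theta p^2$ is convex. Moreover, $\sum_jg(p_j)\ge0$ for every finite family of non-negative numbers with $\sum_jp_j=1$.
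\end{lem}

\begin{proof}
The outer arcs are concave and tangent to the convex function~$q$, so $g\le q$. Convexity of $g(p)+\theta p^2$ follows from $\sigma/(1-v)\le\sigma/u\le\theta$.

For the last claim, fix the number of parts $p_j$ and choose them to minimize $\sum_jg(p_j)$. Discard the parts equal to zero, and suppose that the minimum is negative. Then $\sigma>0$ and some part lies in $(u,v)$. By optimality, $g'$ has the same value at all parts, say $\sigma d$, where $|d|<1$. Consider one of the three arcs, and let $L$ be the length of its interval. At the point where this arc has slope $\sigma d$, we have $|g|=\frac14\sigma(1-d^2)L$. So each part contributes the length of its interval times a common positive factor. The sign is negative on the middle arc and positive on the outer arcs.

The parts in $(u,v)$ lie strictly between $\frac1{\ell+1}$ and $\frac1\ell$. Hence there are at most $\ell$ of them, and their sum is less than~$1$. Consequently, some part lies in an outer interval. Both outer intervals have length at least $\frac1{\ell+1}\ge\ell(v-u)$. This part alone therefore compensates for all negative contributions, a contradiction.
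\end{proof}

We define the \emph{price} of a job of length $p$ as
\[
f(p)\coloneqq\begin{cases}
(x+1)p+g(p)&\text{if }0\le p\le1,\\
p^2+\max\{x,2p\}&\text{if }p\ge1 .
\end{cases}
\]
The two expressions agree at $p=1$. The next lemma covers the machines of a list schedule, and the one after it covers arbitrary machines.

\begin{lem}\label{lem:list}
If a machine without idle time has load $M\ge1$ and its last job starts no later than time~$1$, then its jobs satisfy $\sum_jf(p_j)\ge M^2+x$.
\end{lem}

\begin{proof}
Let the last job have length $p$ and starting time $s\le1$, so that $M=s+p$. All other jobs on the machine have length at most~$1$.

If $p\le1$, then $M\le2$. Lemma~\ref{lem:g}, applied to the numbers $p_j/M$, and $|g'|\le\sigma$ give $\sum_jg(p_j)\ge-\sigma(M-1)$. Hence
\[\sum_jf(p_j)-M^2-x\ge(M-1)(x-M-\sigma)\ge0 .\]

If $p>1$, apply Lemma~\ref{lem:g} to the lengths of the other jobs together with the number $1-s$. It shows that the values of $g$ on these jobs sum to at least
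\[-g(1-s)\ge-\sigma\min\{s,1-s\}\ge-s(1-s).\]
Their total price is thus at least $xs+s^2$. Since $\max\{x,2p\}\ge(1-s)x+2sp$, we obtain
\[\sum_jf(p_j)\ge xs+s^2+p^2+(1-s)x+2sp=M^2+x.\qedhere\]
\end{proof}

\begin{lem}\label{lem:any}
Every set of jobs of total length $M$ satisfies $\sum_j\bigl(f(p_j)+\theta p_j^2\bigr)\le\lambda M^2+x$.
\end{lem}

\begin{proof}
The function $f(p)+\theta p^2$ is convex on $[0,1]$ and vanishes at~$0$. If two lengths lie in $(0,1)$, we can therefore shift length between them until one of them is $0$ or $1$, without decreasing the left-hand side. So we may assume that one job has length $y\in[0,1)$ and that all other jobs have length at least~$1$. With $F(p)\coloneqq f(p)-\kappa p^2$, the claim becomes
\begin{equation}\label{eq:F}
\sum_jF(p_j)\le x+2\lambda\sum_{j<j'}p_jp_{j'} .
\end{equation}

For $F(y)=(x+1)y-\kappa y^2+g(y)$ we have three bounds:
\begin{align}
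F(y)&\le x-(1-y)(x-y-\sigma)\le x,\label{eq:y1}\\
F(y)&\le2\lambda y+1/x,\label{eq:y2}\\
F(y)&\le(x+1+\sigma)y\le\lambda xy.\label{eq:y3}
\end{align}
The first uses $g(y)\le\sigma(1-y)$ and $\kappa\ge1$. The second is $g\le q$. The third uses $g(y)\le\sigma y$, $\lambda x=x+1+\theta x$, and $\sigma\le\theta$. If there is no other job, \eqref{eq:y1} proves~\eqref{eq:F}.

For $p\ge1$ we have $F(p)=\max\{x,2p\}-p^2/x$, and hence
\begin{align}
F(p)&\le x-1/x\le2\lambda&&\text{if }1\le p\le x/2,\label{eq:p1}\\
F(p)&\le\min\{x,2p\}&&\text{if }p\ge x/2.\label{eq:p2}
\end{align}
The last inequality in~\eqref{eq:p1} is equivalent to $D-2\ge(x-3)(x+1)$, which holds by Lemma~\ref{lem:par}(i).

Now fix a job of length $p\ge1$. By \eqref{eq:p1} and~\eqref{eq:p2}, every further job of length $p'\ge1$ satisfies $F(p')\le2\lambda p'\le2\lambda pp'$. It remains to show that $F(p)+F(y)\le x+2\lambda py$. For $p\le x/2$ this follows from \eqref{eq:p1} and~\eqref{eq:y2}, and for $p\ge x/2$ from \eqref{eq:p2} and~\eqref{eq:y3}.
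\end{proof}

In a list schedule, no job starts later than the minimum load $\min_iM_i$. If this load is zero, then $W=0$ and the schedule is optimal. Otherwise we scale the instance so that $\min_iM_i=1$. We sum Lemma~\ref{lem:list} over the machines of the list schedule and Lemma~\ref{lem:any} over those of the optimal schedule. This gives
\[
\sum_{i=1}^mM_i^2+mx+\theta Q\le\sum_j\bigl(f(p_j)+\theta p_j^2\bigr)\le\lambda\sum_{i=1}^m(M_i^*)^2+mx ,
\]
which is~\eqref{eq:goal}. The proofs of Theorems~\ref{thm:alpha} and~\ref{thm:main} are complete.\qed

\begin{remark}
We verify the comparisons made after Theorem~\ref{thm:main}. The bound~\eqref{eq:ASV} equals $1+D/(2\xi)$, where $\xi\ge3$ solves $2\xi^2-6\xi+2=D$. For $D>2$ we have $x>3$ and
\[D\le x^2-x-2\sqrt{x+1}<x^2-x-4<2x^2-6x+2 .\]
Thus $\xi<x$, and $R(\Delta)$ is strictly smaller than~\eqref{eq:ASV}. For $2\le D\le15$ we have $3\le x_2\le5$. Then $i=2$ minimizes $(x_2+1)/i+i$, so $k=2$ is optimal. Finally, \eqref{eq:alli} gives $D=x^2-x-O(\sqrt x)$. Hence $x=\sqrt D+\frac12+O(D^{-1/4})$, which yields the stated expansion of $R(\Delta)$.
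\end{remark}

\section{Performance ratio of WSEPT for a fixed number of machines}\label{sec:fixed}

The simulation in Theorem~\ref{thm:transfer} needs many machines. With few machines, the number of jobs that turn out to be long fluctuates noticeably, and even an optimal policy pays for this. We quantify this effect to prove Theorem~\ref{thm:fixed}. In this section $m\ge2$, and all implied constants are absolute.

\paragraph{Proof of the Upper Bound.}
Theorem~\ref{thm:main} gives $R_m(\Delta)=O(\sqrt D)$. For the other term of the minimum we use Lemma~\ref{lem:weights}. Fix a job set and a list, and scale time so that
\[\E[\bm W^*]+\sum_j\mu_j^2=1 .\]
Let $V\coloneqq\sum_j\mu_j$, and let $\bm T$ be the minimum machine load of the list schedule. No job starts after $\bm T$, so
\begin{equation}\label{eq:VT}
\sum_j\mu_j\E[\bm C_j]\le V\cdot\E[\bm T]+1 .
\end{equation}
We estimate $V$ and $\E[\bm T]$ separately, using two lower bounds on the optimum. The first is the bound of Eastman, Even, and Isaacs~\cite{EEI64} for the truncated lengths $\bar p_j\coloneqq\min\{p_j,t\}$. Since $W^*$ is monotone in the processing times, \eqref{eq:loads} and convexity give, for every realization and every $t\ge0$,
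\begin{equation}\label{eq:trunc}
2W^*\ge\frac1m\Bigl(\sum_j\bar p_j\Bigr)^2-\sum_j\bar p_j^{\,2}.
\end{equation}
The second uses Le Cam's Poisson approximation~\cite{LeC60}. Let $\bm N_t$ be the number of jobs with $\bm p_j>t$, and let $\nu(t)\coloneqq\E[\bm N_t]$. For a Poisson variable $\bm Z_\nu$ with mean $\nu$, put $\Lambda(\nu)\coloneqq\E[(\bm Z_\nu-m)_+]$, where $(\cdot)_+$ denotes the positive part. The function $\Lambda$ is increasing.

\begin{lem}\label{lem:poisson}
For every $t>0$ we have $\Lambda(\nu(t))\le t^{-2}$.
\end{lem}

\begin{proof}
Each machine starts at most one job of length greater than $t$ by time~$t$. Hence $\bm W^*\ge t^2(\bm N_t-m)_+$. Moreover, $\mu_j\ge t\pi_j$, where $\pi_j\coloneqq\Pr[\bm p_j>t]$.

Since $1-e^{-\pi_j}\le\pi_j$, the indicator of $\bm p_j>t$ can be coupled with a Poisson variable of mean $\pi_j$ that vanishes whenever the indicator does. The expected excess of the Poisson variable over the indicator is then $\pi_j-1+e^{-\pi_j}\le\pi_j^2$. Coupling the jobs independently, we get
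\[
t^2\Lambda(\nu(t))\le t^2\E[(\bm N_t-m)_+]+t^2\sum_j\pi_j^2\le\E[\bm W^*]+\sum_j\mu_j^2=1.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:V}
We have $V=O\bigl(\sqrt m\,D^{1/2-1/(2m)}\bigr)$.
\end{lem}

\begin{proof}
Note that $V=\int_0^\infty\nu(t)\,dt$. Let $\tau\coloneqq\inf\{t\ge0\mid\nu(t)\le2m\}$ and
\[\bar V\coloneqq\int_0^\tau\nu(t)\,dt=\sum_j\E[\min\{\bm p_j,\tau\}]\ge2m\tau .\]
Taking expectations in \eqref{eq:trunc} for $t=\tau$ gives $2\ge\bar V^2/m-\tau\bar V\ge\bar V^2/(2m)$. Thus $\bar V\le2\sqrt m$.

For $t>\tau$ we have $\nu(t)\le2m$, so Lemma~\ref{lem:poisson} yields
\[
t^{-2}\ge\Pr[\bm Z_{\nu(t)}=m+1]\ge\Bigl(\frac{\nu(t)}{e^2(m+1)}\Bigr)^{m+1}.
\]
Hence $\nu(t)\le e^2(m+1)t^{-2/(m+1)}$. By Markov's inequality, also $\nu(t)\le\E[\bm Q]/t^2\le D/t^2$. We use the first estimate below $t_0\coloneqq(D/m)^{(m+1)/(2m)}$ and the second above it:
\[
\int_\tau^\infty\nu(t)\,dt\le e^2\,\frac{(m+1)^2}{m-1}\,t_0^{\frac{m-1}{m+1}}+\frac D{t_0}=O\Bigl(m\,(D/m)^{\frac{m-1}{2m}}\Bigr).
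\]
The lemma follows because $m^{1/(2m)}\le2$.
\end{proof}

\begin{lem}\label{lem:T}
We have $\E[\bm T]=O(m^{-1/4})$.
\end{lem}

\begin{proof}
Let $h\coloneqq\lceil\sqrt m/3\rceil$, $a\coloneqq m-h+1$, and $d\coloneqq2h-1$, so that $a+d=m+h$. For $m\ge2$ we have $5h\le m+3$. Therefore $d\le a/2$, $a\ge m/2$, and $d^2/a=O(1)$.

Fix a realization and apply \eqref{eq:trunc} with $t=T$. Every machine of the list schedule has truncated load at least~$T$, so $\sum_j\bar p_j\ge mT$. Hence the jobs of length at most $T/2$ have total length at least $(m-N_{T/2})T$, and
\[2W^*\ge\sum_j\bar p_j(T-\bar p_j)\ge\tfrac12T^2(m-N_{T/2}).\]
It follows that $T\le2\sqrt{W^*/h}$ or $N_{T/2}\ge a$. In the second case, $N_t\ge a$ for all $t\le T/2$. Using $\E[\bm W^*]\le1$ and Jensen's inequality, we obtain
\begin{equation}\label{eq:ET}
\E[\bm T]\le\frac2{\sqrt h}+2\int_0^\infty\Pr[\bm N_t\ge a]\,dt .
\end{equation}

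Next we compare the integrand with $\Lambda(\nu(t))$. We may assume $\nu(t)>0$. Let $\nu\coloneqq\min\{\nu(t),a\}$ and $I(s)\coloneqq s\ln(s/\nu)-s+\nu$. The Chernoff bound gives $\Pr[\bm N_t\ge a]\le e^{-I(a)}$; this is trivial if $\nu=a$. Since $\nu\le m$, the probabilities $\Pr[\bm Z_\nu=i]$ decrease for $i\ge m$. With $i!\le e\sqrt i\,(i/e)^i$ we get
\[
\Lambda(\nu(t))\ge\Lambda(\nu)\ge\frac{h^2}2\Pr[\bm Z_\nu=m+h]\ge\frac{h^2}{2e\sqrt{m+h}}\,e^{-I(a+d)} .
\]
Put $z\coloneqq\ln(a/\nu)$, so that $I(a)=a(z-1+e^{-z})$. For $\delta\in[0,1]$ we have $z-1+e^{-z}\ge\delta z-\delta^2$. Indeed, this is clear for $\delta=1$, and for $\delta<1$ the minimum of $(1-\delta)z-1+e^{-z}$ over $z$ is $-(1-\delta)\ln(1-\delta)-\delta\ge-\delta^2$. The choice $\delta=2d/a$ yields $dz\le\frac12I(a)+2d^2/a$. Consequently,
\[
I(a+d)=I(a)+dz+(a+d)\ln\Bigl(1+\frac da\Bigr)-d\le\frac32I(a)+\frac{3d^2}a .
\]
Altogether, $\Lambda(\nu(t))=\Omega\bigl(\sqrt m\,\Pr[\bm N_t\ge a]^{3/2}\bigr)$. By Lemma~\ref{lem:poisson}, there is thus a number $t_1=O(m^{-1/4})$ with $\Pr[\bm N_t\ge a]\le\min\{1,(t_1/t)^{4/3}\}$ for all $t>0$. The integral in~\eqref{eq:ET} is then at most~$4t_1$.
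\end{proof}

By Lemmas~\ref{lem:V} and~\ref{lem:T}, the right-hand side of~\eqref{eq:VT} is $O(m^{1/4}D^{1/2-1/(2m)})$. Lemma~\ref{lem:weights} now gives the upper bound of Theorem~\ref{thm:fixed}.

\paragraph{Proof of the Lower Bound.}
We use two classes of jobs. The short jobs are likely to occupy all machines for one time unit. The long jobs almost never occupy all machines, so a good policy starts them first. Let
\[
n_1\coloneqq\lceil mD\rceil,\qquad n_2\coloneqq\Bigl\lfloor\frac{mD^{1-1/m}}{4e}\Bigr\rfloor .
\]
If $n_2=0$, then $m^{1/4}D^{1/2-1/(2m)}\le\sqrt{4e}$, and $R_m(\Delta)\ge1$ suffices. Otherwise put
\[
\nu\coloneqq\frac{n_2}D\in\Bigl[\frac{mD^{-1/m}}{8e},\frac{mD^{-1/m}}{4e}\Bigr],\qquad
B\coloneqq\sqrt m+\nu,\qquad y\coloneqq\sqrt{DB/\nu}.
\]
Note that $\nu y^2/D=B$ and $\nu y=\sqrt{n_2B}\ge1$. There are $n_1$ \emph{short} and $n_2$ \emph{long} jobs. With probability $1/D$, a short job has length $1$ and a long job has length~$y$; otherwise their length is~$0$. All squared coefficients of variation equal~$\Delta$. We set $w_j\coloneqq\mu_j$, so that every order is a WSEPT order. The short jobs have total weight at most $m+1$, and the long jobs have total weight~$\nu y$.

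Let $\bm X$ and $\bm Y$ count the non-zero short and long jobs, respectively. They are independent and binomially distributed, with $m\le\E[\bm X]\le m+1$, $\Var[\bm X]\le m+1$, and $\E[\bm Y]=\nu$.

Suppose that WSEPT takes the short jobs first. A binomial variable is at least the integer part of its mean with probability at least~$\frac12$~\cite{KB80}. If $\bm X\ge m$, no long job starts before time~$1$. Hence the expected cost is at least $\nu y/2$.

We claim that list scheduling with the long jobs first has expected cost $O(B)$. Write $\bm Y=m\bm K+\bm J$ with integers $\bm K\ge0$ and $0\le\bm J<m$. All long jobs start by time $y\bm K$, and at that time $m-\bm J$ machines are available for the short jobs. Thus at most $(\bm X-m+\bm J)_+$ non-zero short jobs start later than $y\bm K$, each by at most $\bm X/(m-\bm J)$. We apply \eqref{eq:indep} to the short jobs, whose lengths are independent of~$\bm K$. The expected cost is then at most
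\begin{equation}\label{eq:three}
\sum_j\mu_j^2+(m+1+\nu y)\,y\,\E[\bm K]+\E\Bigl[\frac{\bm X\,(\bm X-m+\bm J)_+}{m-\bm J}\Bigr].
\end{equation}
The first term is at most $(m+1)/D+\nu y^2/D=O(B)$, because $m/D\le8e\nu$. Next,
\[
\E[\bm K]\le\E\Bigl[\binom{\bm Y}m\Bigr]\le\frac{\nu^m}{m!}\le\Bigl(\frac{e\nu}m\Bigr)^m\le\frac{4^{-m}}D ,
\]
so the second term is at most $(y+\nu y^2)/D\le2B$. For the third term we distinguish whether $\bm Y\le m/2$ or not, and obtain the bound
\[
\frac2m\,\E\bigl[\bm X\,(|\bm X-m|+\bm Y)\bigr]+\E[\bm X^2]\cdot\Pr[\bm Y>m/2].
\]
By the Cauchy--Schwarz inequality and independence, the first summand is $O(\sqrt m+\nu)$. The Chernoff bound gives $\Pr[\bm Y>m/2]\le(2e\nu/m)^{m/2}\le2^{-m/2}$, so the second summand is $O(m^22^{-m/2})=O(1)$. Hence \eqref{eq:three} is $O(B)$, and
\[
R_m(\Delta)=\Omega\Bigl(\frac{\nu y}B\Bigr)=\Omega\Biggl(\sqrt{\frac{D\nu}{\sqrt m+\nu}}\Biggr)=\Omega\Bigl(\min\bigl\{D^{1/2},\,m^{1/4}D^{1/2-1/(2m)}\bigr\}\Bigr).
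\]
This proves Theorem~\ref{thm:fixed}.\qed

\section{Open problems}

Theorem~\ref{thm:fixed} leaves the constant factor open. We do not know the exact value of $R_m(\Delta)$ for $\Delta>0$, even on two machines. Our worst-case instances also use two-point distributions, so they do not close the gap between $1.243$ and $4/3$ for exponentially distributed processing times. Since $R(1)=4/3$, a better upper bound for that case must use more than the bound $\Delta=1$ on the squared coefficients of variation.

\end{document}
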